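# The scaling limit of random fullerenes and related cubic planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the uniform 3-connected cubic planar graph with $n$ vertices whose non-hexagonal faces have a fixed list of degrees. For every such list, we prove that rescaling distances by $n^{-1/2}$ yields a Gromov–Hausdorff–Prokhorov limit. It is a random flat cone sphere whose lengths are measured in a hexagonal norm. For fullerenes, the limiting diameter has tail $Cx^{-18}$ with an explicit constant $C$.

## 1. Introduction

A fullerene is a 3-connected cubic planar graph whose faces are pentagons and hexagons. Euler's formula forces it to have twelve pentagons. Thurston [24] parametrized the dual triangulations by lattice points in a Hermitian space, and Engel and Smillie [12, 13] deduced exact enumeration formulas. Uniform random fullerenes are discussed in [6]. Liu, Xiang and Zou [17] recently showed that their local limit is the hexagonal lattice. They asked whether a scaling limit exists and whether the diameter satisfies a central limit theorem [17, Sec. 5]. Deterministically, the diameter of a fullerene with $n$ vertices lies between a constant multiple of $\sqrt n$ and $n/5+1$, see [3].

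We answer both questions, the first in greater generality. A *profile* is a list $(k_1,\dots,k_s)$ of integers $k_i\ge 3$ with $k_i\neq 6$ and $\sum_i(6-k_i)=12$. Fix a profile, and consider the 3-connected cubic planar graphs whose non-hexagonal faces have exactly these degrees. Let $I$ be the set of their possible numbers of vertices. This set is non-empty by Eberhard's theorem [14, Sec. 13.3], and subdividing the dual triangulation shows that it is infinite.

For $n\in I$, let $\mathsf P_n$ be uniform among the isomorphism classes of such graphs with $n$ vertices. We write $d_{\mathsf P_n}$ for its graph metric and $\mu_{\mathsf P_n}$ for the uniform law on its vertices.

The limit is a random sphere $\mathbf S$ that is flat except for cone points of angles $k_i\pi/3$. Its law is the normalized Thurston–Masur–Veech volume, which we describe in Section 2.3. It carries a normalized area measure $\mu_{\mathbf S}$. It also carries a length metric $d_N$ for each norm $N$ on $\mathbb C$ that is invariant under rotation by $\pi/3$. Let $N_{\rm hex}$ be the norm whose unit ball is the hexagon with vertices $\frac12e^{ij\pi/3}$, $0\le j\le5$.

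**Theorem 1.1.** *For every profile, as $n\in I$ tends to infinity,*
$$\left(\mathsf P_n,\ n^{-1/2}d_{\mathsf P_n},\ \mu_{\mathsf P_n}\right)\xrightarrow{d}\left(\mathbf S,\ d_{N_{\rm hex}},\ \mu_{\mathbf S}\right)$$
*for the Gromov–Hausdorff–Prokhorov topology. If the edges receive i.i.d. lengths with values in a compact subset of $(0,\infty)$, the same holds for the first-passage percolation metric. In that case $N_{\rm hex}$ is replaced by a norm that depends only on the law of the lengths.*

Our second result determines how likely a fullerene is to be a long tube.

**Theorem 1.2.** *Consider the fullerene profile. Let $D_n$ be the diameter of $\mathsf P_n$ and $D$ that of $(\mathbf S,d_{N_{\rm hex}})$. Then*
$$\mathbb P(D>x)\sim Cx^{-18}\quad (x\to\infty),\qquad C=\frac{547200}{1966679\,\zeta(10)}\approx0.278 .$$
*Moreover, there is a constant $K$ with $\mathbb P(D_n>x\sqrt n)\le Kx^{-18}$ for all $n\in I$ and $x>0$.*

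**Corollary 1.3.** *For fullerenes, $(\mathsf P_n,d_{\mathsf P_n}/D_n)$ converges in distribution to $(\mathbf S,d_{N_{\rm hex}}/D)$ for the Gromov–Hausdorff topology. The moments of $D_n/\sqrt n$ of every order $0<p<18$ converge to those of $D$. The variable $(D_n-\mathbb E D_n)/\sqrt{\operatorname{Var}D_n}$ converges in distribution, and its limit is not Gaussian.*

Without constraints on the faces, random cubic planar graphs converge to the Brownian map at scale $n^{1/4}$, as shown in [1, 23]. The present situation is closer to that of random circulant graphs, whose diameters Marklof and Strömbergsson [18] described by random flat tori.

The link between tilings and volumes of moduli spaces is well established. It underlies the counting results of [24, 16] and the equidistribution theorems for square-tiled surfaces in [10]. Those statements average over all sizes up to $n$, whereas we need a single size. The relevant lattice points then lie on a quadric, and the circle method counts them in bounded regions.

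The main step is to show that no mass escapes to infinity. Following Masur and Smillie [19] and Nguyen [21], we describe a long surface by a bounded part together with cylinders that cross its Delaunay triangulation. Fixing the size favours cylinders whose circumference vector is divisible by a large integer. We show that a quadratic congruence on the remaining coordinates compensates for this. Finally, we compare first-passage distances on the cubic graph with a metric on the dual triangulated surface. As in [23, Sec. 3.3], the incidence relation turns this comparison into a Gromov–Hausdorff–Prokhorov bound; see also [9].

### Notation

We set $\omega=e^{i\pi/3}$ and $\mathcal E=\mathbb Z[\omega]$. We let $U$ be the group of sixth roots of unity. For $a,b\in\mathbb C$ we write
$$[a,b]=\tfrac{2}{\sqrt3}\operatorname{Im}(\bar ab).$$
This is the determinant in the basis $1,\omega$, so it is integral on $\mathcal E$. The *content* $g(c)$ of $c\in\mathcal E\setminus\{0\}$ is the largest positive integer that divides $c$. We put $\sigma_j(n)=\sum_{q\mid n}q^j$.

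Limits in $n$ are taken along $I$. The letter $K$ denotes positive constants that may change from line to line. They depend only on the profile and the law of the edge lengths, unless stated otherwise.

## 2. Preliminaries

### 2.1. The Gromov–Hausdorff–Prokhorov distance

We use only the following criterion. A *correspondence* between metric spaces $X$ and $Y$ is a subset $R\subset X\times Y$ that projects onto both factors. Its *distortion* is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$.

**Proposition 2.1** ([20, Prop. 6]). *Let $X$ and $Y$ be compact metric probability spaces. Suppose a correspondence has distortion at most $2\epsilon$ and has mass at least $1-\epsilon$ under some coupling of the two measures. Then the Gromov–Hausdorff–Prokhorov (GHP) distance between $X$ and $Y$ is at most $\epsilon$.*

### 2.2. Flat cone spheres

By a *surface* we mean an oriented sphere $S$ with labelled points $\Sigma=\{p_1,\dots,p_s\}$ and two further structures:

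- a metric $d_0$ that is flat off $\Sigma$ and has cone angle $k_i\pi/3$ at $p_i$;
- a maximal atlas of oriented isometric charts on $S\setminus\Sigma$ whose transition maps are $z\mapsto uz+b$ with $u\in U$.

We write $Q(S)=\frac4{\sqrt3}\operatorname{area}(S)$, so that a unit equilateral triangle contributes $1$. Let $\mathcal M$ be the set of isomorphism classes of surfaces, and let $\mathcal M_1=\{Q=1\}$.

A surface is the same thing as a sextic differential on the Riemann sphere with divisor $\sum_i(k_i-6)p_i$. Hence $\mathcal M$ is a $\mathbb C^*$-bundle over the moduli space of $s\ge 4$ labelled points. In particular, it is a connected complex manifold of dimension
$$d=s-2 .$$

Consider a geodesic triangulation with vertex set $\Sigma$, where loops and multiple edges are allowed. Choose a chart on each triangle. The *type* $T$ records the combinatorial triangulation and the rotations $u\in U$ across its edges. There are finitely many types.

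Each directed side of a triangle has a vector in $\mathbb C$. The vectors around a triangle sum to zero, and glued sides are related by the recorded rotation. Let $V_T$ be the solution space of these linear equations. Let $\Lambda_T\subset V_T$ be the lattice of solutions with entries in $\mathcal E$. Let $O_T\subset V_T$ be the open set where all triangles are positively oriented and the cone angles are the prescribed ones. Summing signed areas extends $Q$ to a Hermitian form on $V_T$, with integer values on $\Lambda_T$.

**Proposition 2.2.** *Let $s'$ be the number of $k_i$ that are not divisible by $6$.*

1. *The space $V_T$ has dimension $d$, and gluing triangles defines a local biholomorphism $O_T\to\mathcal M$.*
2. *The Hermitian form $Q$ has rank $s'-2$.*
3. *Every surface has a Delaunay triangulation. Each of its triangles is the image of a triangle inscribed in a closed Euclidean disc, under a continuous map that immerses the open disc isometrically into $S\setminus\Sigma$.*

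For the first two parts see [25], [5] and [21, Secs. 3–5], as well as [11, Sec. 2]. For the third see [19, 7].

Since $k_i\ge3$, at least four of the $k_i$ are less than $6$. There are exactly four only for the profile $(3,3,3,3)$, which we call *tetrahedral*. For every other profile, $Q$ therefore has rank at least $3$.

### 2.3. The limit space

Given two triangulations of one surface, each edge vector of either is an $\mathcal E$-linear combination of edge vectors of the other. This is seen by unfolding the triangles that the edge crosses. Changes of coordinates are thus linear, and they preserve both the lattice and $Q$. Since $\mathcal M$ is connected, all pairs $(\Lambda_T,Q)$ are isomorphic.

Normalize Lebesgue measure on $V_T$ so that $\Lambda_T$ has covolume one. This defines a measure $\operatorname{Leb}$ on $\mathcal M$. Writing $rS$ for the dilation of $S$ by $r$, we set
$$\nu(B)=\operatorname{Leb}\{rS: S\in B,\ 0<r\le1\},\qquad B\subset\mathcal M_1 .$$
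The same formula defines a measure $\nu_T$ on the quadric $\{Q=1\}\subset V_T$. The measure $\nu$ is finite. This is known from [21] and also follows from Proposition 3.5 below. We let $\mathbf S$ have law $\nu/\nu(\mathcal M_1)$.

For a $U$-invariant norm $N$, the $N$-length of a path does not depend on the charts. We let $d_N$ be the resulting length metric and $\mu_S$ the normalized area.

**Lemma 2.3.** *The map $S\mapsto(S,d_N,\mu_S)$ is GHP-continuous on $\mathcal M_1$.*

*Proof.* Nearby points of $O_T$ are related by a homeomorphism that is affine on each triangle and has derivative close to the identity. It changes $N$-lengths and areas by factors close to one. Apply Proposition 2.1 to its graph. ∎

### 2.4. Quadratic forms

Let $F$ be a non-singular integral quadratic form in $r$ variables. Its singular series is $\mathfrak S(n)=\prod_p\delta_p(n)$, where
$$\delta_p(n)=\lim_{j\to\infty}p^{-j(r-1)}\#\{x \bmod p^j: F(x)\equiv n \bmod p^j\}.$$

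**Proposition 2.4** ([15, Thm. 4]). *Let $r\ge4$, and let $\varphi$ be smooth and compactly supported in $\mathbb R^r\setminus\{0\}$. For every $\epsilon>0$,*
$$\sum_{x\in\mathbb Z^r,\ F(x)=n}\varphi(x/\sqrt n)=\mathfrak S(n)\,n^{r/2-1}\lim_{\eta\downarrow0}\frac1{2\eta}\int_{|F-1|\le\eta}\varphi\ +\ O_{F,\varphi,\epsilon}\big(n^{(r-1)/4+\epsilon}\big).$$

From now on, $F$ is the form induced by $Q$ on $\Lambda_T$ modulo its radical, so $r=2(s'-2)$. It does not depend on $T$ up to equivalence. We need lower bounds for its singular series at the positive integers $n$ that it represents.

If $r\ge6$, we have the classical bound
$$\mathfrak S(n)\ge 1/K. \tag{2.1}$$
Indeed, $\delta_p(n)=1+O(p^{-2})$ uniformly in $n$, so it suffices to bound each factor from below. The form is isotropic over $\mathbb Q_p$, so it equals $p^jxy$ on some sublattice of rank two. If $p^j\mid n$, we represent $n$ there with $x=1$. Otherwise no vector representing $n$ is divisible by $p^j$. In both cases we have a solution at which the gradient has bounded valuation, and Hensel's lemma gives the bound.

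In the tetrahedral case, triangulate the surface by four congruent triangles. This gives $\Lambda_T=\mathcal E^2$ and $Q(a,b)=4[a,b]$. The singular series of the determinant form is $\sigma_{-1}/\zeta(2)$. Hence
$$\mathfrak S(n)=4\sigma_{-1}(n/4)/\zeta(2)\ge\sigma_{-1}(n)/K, \tag{2.2}$$
and (2.1) holds here too.

**Lemma 2.5.** *Let $f$ be a quadratic polynomial with integer coefficients whose quadratic part has rank $\rho$. The proportion of residue vectors $x\bmod g$ with $g\mid f(x)$ is at most $K\sigma_{1-\rho/2}(g)/g$. Here $K$ depends only on the quadratic part.*

*Proof.* We have
$$\mathbf 1_{g\mid f(x)}=\frac1g\sum_{q\mid g}\ \sum_{h\in(\mathbb Z/q\mathbb Z)^*}e^{2\pi ihf(x)/q}.$$
Let $B$ be the Hessian of $f$. By differencing, the squared modulus of the mean of $e^{2\pi ihf(x)/q}$ is at most the proportion of $y\bmod q$ with $By\equiv0$. The Smith normal form of $B$ bounds this proportion by $K^2q^{-\rho}$. Summing over $h$ and $q$ proves the claim. ∎

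## 3. Equidistribution of triangulations

### 3.1. Lattice points

Let $\mathcal L_n$ be the set of surfaces with $Q=n$ whose edge vectors lie in $\mathcal E$. Pulling back the standard tiling of $\mathbb C$ tiles such a surface by $n$ unit triangles. Conversely, gluing unit triangles gives edge vectors in $\mathcal E$. Thus, as in [24], $\mathcal L_n$ is the set of oriented triangulations of the sphere with $n$ faces, with labelled vertices of degrees $k_1,\dots,k_s$, and with all other degrees equal to $6$.

In particular, $Q$ represents every $n\in I$. For $S\in\mathcal L_n$ we write $\bar S=n^{-1/2}S\in\mathcal M_1$. We set
$$a_n=d\,\mathfrak S(n)\,n^{d-1}.$$

**Lemma 3.1.** *For every continuous compactly supported function $\varphi$ on $V_T$,*
$$\frac1{a_n}\sum_{z\in\Lambda_T,\ Q(z)=n}\varphi(z/\sqrt n)\to\int\varphi\,d\nu_T .$$

*Proof.* Write $\Lambda_T$ as the direct sum of its radical and a complement. Suppose first that $\varphi$ is a product of smooth functions of the two components. The sum over the radical is a Riemann sum. The sum over the complement is given by Proposition 2.4, whose error term is negligible by (2.1). Homogeneity gives
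$$\lim_{\eta\downarrow0}\frac1{2\eta}\int_{|Q-1|\le\eta}\varphi\,d\!\operatorname{Leb}=d\int\varphi\,d\nu_T ,$$
so the claim holds for such products. The general case follows by uniform approximation with supports in a fixed compact set. ∎

### 3.2. Cylinders

In this subsection $S\in\mathcal M_1$, so $S$ has area $\sqrt3/4$.

A *cylinder* is a maximal open subset isometric to $(\mathbb R/\ell\mathbb Z)\times(0,h)$. Pushing a simple closed geodesic of $S\setminus\Sigma$ sideways shows that it is a core curve of a unique cylinder. Each end of a cylinder contains a cone point.

A chart and a direction of the core determine a *circumference vector* $c$ with $|c|=\ell$. It is well defined up to $U$, and we call the direction of $ic$ upward. A cylinder is *long* if $h>1$ and *tall* if $h>6$.

Long cylinders have $|c|<1/2$, and they are pairwise disjoint. Indeed, if two distinct ones met, a closed geodesic of one would cross the whole height of the other.

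The next two lemmas adapt an argument of Masur and Smillie [19].

**Lemma 3.2.** *Let $B\subset\mathbb C$ be the open disc of radius $R>3$ about $0$, and let $\phi:B\to S\setminus\Sigma$ be an oriented local isometry. Then $\phi(0)$ lies in a long cylinder. After a rotation of $B$, the cylinder is covered by a horizontal strip, and $\phi$ agrees with the covering map where both are defined. The part of $\bar B$ outside the strip consists of at most two circular segments of diameter at most $|c|$, one containing $iR$ and one containing $-iR$.*

*Proof.* Suppose $\phi(x)=\phi(y)$ with $x\ne y$ and $|x|,|y|<1$. There is an isometry $\gamma$ with linear part in $U$ and $\gamma(x)=y$, such that $\phi\circ\gamma=\phi$ near $x$. The identity extends to the convex set $B\cap\gamma^{-1}B$.

If $\gamma$ were a rotation, its centre would lie within distance $|x-y|$ of $x$, because $|1-u|\ge1$ for $u\in U\setminus\{1\}$. The centre would then belong to $B$, which contradicts the local injectivity of $\phi$. Hence $\gamma$ is a translation.

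The disc of radius $1/2$ has larger area than $S$, so such a translation of length less than $1$ exists. Let $c$ be a shortest one, and rotate $B$ to make it horizontal. Then $\phi([0,c])$ is a closed geodesic. It is simple, since a double point would give a shorter translation.

Develop its cylinder onto a horizontal strip containing $0$. On the intersection of the strip with $B$, the covering map agrees with $\phi$. Each boundary line carries preimages of cone points with period $|c|$, so it meets $B$ in a chord of length at most $|c|$. This proves the description of $\bar B$. It also shows that both lines are at distance more than $2$ from $0$, so the cylinder is long. ∎

**Lemma 3.3.** *Fix a Delaunay triangulation of $S$. Let $C_1,\dots,C_m$ be the tall cylinders, with circumference vectors $c_j$ and heights $h_j$.*

1. *An edge that meets no $C_j$ has length at most $8$.*
2. *An edge that meets $C_j$ crosses it exactly once and meets no other tall cylinder. Its upward vector is within $2|c_j|$ of $ih_jc_j/|c_j|$. A triangle that meets $C_j$ has two such sides and a third side of length at most $|c_j|$.*
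3. *Every point outside the tall cylinders is within distance $4$ of $\Sigma$.*

*Proof.* A triangle of circumradius at most $3$ has sides of length at most $6$. For any other triangle, apply Lemma 3.2 to its circumscribed disc. This gives a long cylinder $C$, with circumference vector $c$ and height $h$.

The three vertices lie in the two circular segments. A side within one segment has length at most $|c|$. A side between the two segments crosses $C$ once, apart from two end pieces of length at most $|c|$. Its vector is within $2|c|$ of $ihc/|c|$. This proves (1).

An edge that meets $C_j$ must cross its whole height, so it has length more than $6$. The end pieces above are too short to contain this crossing, and long cylinders are disjoint. Hence $C=C_j$, which proves (2).

Finally, a point at distance more than $3$ from $\Sigma$ lies in a long cylinder, by Lemma 3.2 applied to the exponential map. If this cylinder is not tall, the point is within $3+1/2$ of a cone point on its boundary. This proves (3). ∎

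The triangles that meet $C_j$ form a cyclic strip. We always choose their charts by parallel transport along $C_j$. The short sides at the bottom of the strip have sum $c_j$, and so do those at the top. This expresses $c_j$ as an $\mathcal E$-linear form on $\Lambda_T$.

Let $e_j\in\Lambda_T$ take the value $1$ on the upward edges that cross $C_j$, and $0$ on all other edges. Summing the areas of the triangles in the strip gives
$$Q(z+te_j)=Q(z)+2[c_j(z),t],\qquad z\in V_T,\ t\in\mathbb C. \tag{3.1}$$
In particular $Q(e_j)=0$. Moreover, $c_i(e_j)=0$ for all $i,j$.

### 3.3. Triangulations with a long Delaunay edge

Choose a Delaunay triangulation for each $S\in\mathcal L_n$. We call a cylinder of $S$ tall if it is tall in $\bar S$.

**Lemma 3.4.** *For $R\ge9$ and $n\in I$, at most $Ka_n/R^2$ surfaces in $\mathcal L_n$ have a Delaunay edge longer than $R\sqrt n$.*

*Proof.* Number the tall cylinders so that $|c_1|$ is minimal. We have $|c_j|h_j\le n/2$, and hence $|c_j|\le\sqrt n/12$. By Lemma 3.3, some cylinder has height at least $(R-2)\sqrt n$. Therefore
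$$0<|c_1|\le \sqrt n/R. \tag{3.2}$$

Fix the type $T$, the directed edges that cross each cylinder, and one distinguished such edge per cylinder. There are finitely many choices. Let $\Lambda_0\subset\Lambda_T$ be the submodule on which the distinguished edges vanish. The coordinate vector of the surface decomposes uniquely as
$$z=z_0+t_1e_1+\dots+t_me_m,\qquad z_0\in\Lambda_0,\quad t_j\in\mathcal E,$$
where $t_j$ is the vector of the $j$th distinguished edge. We have $c_j=c_j(z_0)$, and Lemma 3.3 gives two constraints:

- (a) All entries of $z_0$ have modulus at most $8\sqrt n$.
- (b) The component of $t_j$ parallel to $c_j$ is at most $2|c_j|$ in absolute value. The perpendicular component is at most $n/|c_j|$ in absolute value.

We fix the value $c$ of $c_1$, put $g=g(c)$, and count the vectors $z$ with $Q(z)=n$.

*The coordinate $t_1$.* Write $z'=z-t_1e_1$. By (3.1), the condition $Q(z)=n$ reads $2[c,t_1]=n-Q(z')$. It requires
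$$Q(z')\equiv n\pmod g. \tag{3.3}$$
The solutions $t_1\in\mathcal E$ lie on a line parallel to $c$, with spacing $|c|/g$. By (b), there are at most $5g$ choices of $t_1$ for each $z'$.

*The remaining coordinates.* The vector $z'$ lies in a fixed coset of
$$\Lambda'=(\Lambda_0\cap\ker c_1)\oplus\mathcal Ee_2\oplus\dots\oplus\mathcal Ee_m ,$$
which has rank $d-2$ over $\mathcal E$. Fix the class of $z'$ modulo $g\Lambda'$. Since $g\le\sqrt n$, constraint (a) leaves at most $K(n/g^2)^{d-m-1}$ choices for $z_0$.

Given $z_0$, each $t_j$ with $j\ge2$ lies in a rectangle of area $8n$. Both sides of this rectangle have length at least $g$, because $g\le|c_1|\le|c_j|\le\sqrt n$. This leaves at most $Kn/g^2$ choices for $t_j$. So each of the $g^{2(d-2)}$ classes contains at most $K(n/g^2)^{d-2}$ admissible vectors $z'$.

*The congruence.* Suppose the profile is not tetrahedral. By (3.1), $\ker c_1$ is the orthogonal space of the null vector $e_1$, and $e_1$ is not in the radical of $Q$. The restriction of $Q$ to $\ker c_1$ therefore has rank $s'-4\ge1$, and $e_1$ lies in the radical of this restriction. It follows that $Q$ has real rank at least $2$ on $\Lambda'$.

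By Lemma 2.5, the proportion of classes that satisfy (3.3) is at most $K\sigma_0(g)/g$. Combining the three estimates, the number of vectors $z$ for the given $c$ is at most
$$K\cdot g\cdot g^{2(d-2)}\Big(\frac n{g^2}\Big)^{d-2}\cdot\frac{\sigma_0(g)}g=K\sigma_0(g)\,n^{d-2}.$$
We sum over the range (3.2), using
$$\sum_{0<|c|\le\sqrt n/R}\sigma_0(g(c))=\sum_{q\ge1}\#\{c\in q\mathcal E:0<|c|\le\sqrt n/R\}\le\frac{Kn}{R^2}\sum_{q\ge1}q^{-2}.$$
The total is at most $Kn^{d-1}/R^2$, and (2.1) gives the claim.

In the tetrahedral case, $d=2$ and $m=1$. Then $z'=cy$ for a fixed $y\in\Lambda_0\otimes\mathbb Q$. Let $L$ be the denominator of $Q(y)$. Since $g$ divides $|c|^2$, condition (3.3) implies $g\mid Ln$. The total is at most
$$\sum_{g\mid Ln}5g\cdot\frac{Kn}{R^2g^2}\le\frac{K\sigma_{-1}(n)\,n}{R^2},$$
and (2.2) gives the claim. ∎

### 3.4. Convergence in moduli space

Let $\mathsf S_n$ be uniform in $\mathcal L_n$.

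**Proposition 3.5.** *The measure $\nu$ is finite, $|\mathcal L_n|\sim\nu(\mathcal M_1)\,a_n$, and $\bar{\mathsf S}_n\xrightarrow{d}\mathbf S$ in $\mathcal M_1$.*

*Proof.* Put $\nu_n=a_n^{-1}\sum_{S\in\mathcal L_n}\delta_{\bar S}$. Lemma 3.1 and a partition of unity show that $\nu_n\to\nu$ vaguely. All three claims follow if, for each $\epsilon>0$, there is a compact set $\mathcal K$ with $\limsup_n\nu_n(\mathcal M_1\setminus\mathcal K)\le\epsilon$.

By Lemma 3.4, we may choose $R$ so that the rescaled surfaces with a Delaunay edge longer than $R$ have mass at most $\epsilon/2$. Every other surface has coordinates in one of the finitely many compact sets
$$X_T=\{z\in V_T: Q(z)=1,\ \text{all entries have modulus at most }R\}.$$

The signed area of a triangle is a non-zero real quadratic form on $V_T$, so its zero set is $\nu_T$-null. By Lemma 3.1, we may choose $\delta>0$ so that the points of these sets having a triangle of absolute area at most $\delta$ contribute at most $\epsilon/2$ in the limit superior.

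The points of $X_T\cap O_T$ whose triangles all have area at least $\delta$ form a compact set. We take $\mathcal K$ to be the union of the images of these sets. ∎

The local geometry is uniform over any compact set $\mathcal K\subset\mathcal M_1$. Balls of some fixed radius about the cone points are disjoint Euclidean cones. Moreover, for each $\delta>0$ there is $r_0>0$ such that
$$d_0(x,\Sigma)\ge\delta\quad\Longrightarrow\quad\text{the ball of radius $r_0$ about $x$ is a Euclidean disc.} \tag{3.4}$$

**Lemma 3.6.** *The total variation distance between $\mathsf P_n$ and the isomorphism class of the dual graph of $\mathsf S_n$ tends to zero.*

*Proof.* The standard triangulations of the plane and of the cones of angle $k\pi/3$, $k\ge3$, have no loops or multiple edges. By tightness and the uniform local geometry, $\mathsf S_n$ is therefore simplicial with probability tending to one.

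Let $G$ be the finite group generated by reflection and by the permutations of labels that preserve degrees. By duality and Whitney's theorem, the graphs from which $\mathsf P_n$ is drawn correspond bijectively to the $G$-orbits of simplicial elements of $\mathcal L_n$.

The group $G$ acts real-analytically on the connected manifold $\mathcal M$. If an element acts non-trivially, its fixed set is closed, Lebesgue-null and invariant under dilations. By Proposition 3.5, $\bar{\mathsf S}_n$ avoids all these fixed sets with probability tending to one. Outside them all orbits have the same size, which proves the claim. ∎

## 4. The scaling limit of cubic graphs with a fixed profile

### 4.1. First-passage percolation

Tile $\mathbb C$ by unit triangles with vertex set $\mathcal E$. Give the edges of the dual hexagonal lattice i.i.d. lengths as in Theorem 1.1. Assign to each point a triangle that contains it, and let $\tau(x,y)$ be the passage time between the triangles of $x$ and $y$.

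The subadditive ergodic theorem yields a norm $N$ such that $\tau(0,Rz)/R\to N(z)$ in probability for every $z$; see [4, Ch. 2]. This norm is $U$-invariant by symmetry. The lengths are bounded, so approximation by a finite net gives
$$R^{-1}\sup_{|x|,|y|\le R}|\tau(x,y)-N(x-y)|\xrightarrow{p}0\qquad(R\to\infty). \tag{4.1}$$

For unit lengths, $\tau(x,y)$ counts the lines of the tiling that separate the two triangles. In this case
$$N(z)=|[1,z]|+|[\omega,z]|+|[\omega^2,z]|=2\max_{u\in U}[z,u]=N_{\rm hex}(z). \tag{4.2}$$

For $S\in\mathcal L_n$, define passage times on its dual graph in the same way. On $\bar S$, let $\rho_1$ be the passage time divided by $\sqrt n$, and let $\rho_2=d_N$. The degrees of the triangulation are bounded, and the edge lengths are bounded above and below. Hence there is a constant $A\ge1$ with
$$A^{-1}d_0-An^{-1/2}\le\rho_i\le Ad_0+An^{-1/2},\qquad i=1,2. \tag{4.3}$$
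We choose $A$ so that these bounds also hold in the rescaled plane.

**Lemma 4.1.** *Let $S_n\in\mathcal L_n$ be deterministic, with all $\bar S_n$ in a compact set $\mathcal K$. Then*
$$\sup_{x,y\in\bar S_n}|\rho_1(x,y)-\rho_2(x,y)|\xrightarrow{p}0 .$$

*Proof.* Fix $\delta>0$. Take $r_0$ from (3.4) and put $r=r_0/(10A^2)$. Let $\eta_n$ be the supremum of $|\rho_1(x,y)-\rho_2(x,y)|$ over pairs with $d_0(x,\Sigma)\ge\delta$ and $d_0(x,y)\le2r$.

The set $\{d_0(\cdot,\Sigma)\ge\delta\}$ is covered by boundedly many discs of radius $r$ with centres in this set. Suppose $x$ lies in one of them and $d_0(x,y)\le2r$. By (4.3), for large $n$ the geodesics from $x$ to $y$ for both distances stay in the concentric disc of radius $r_0$. The same holds in the plane. Both distances therefore agree with their planar versions, once we couple the edge lengths inside this disc. Applying (4.1) to each disc shows that $\eta_n\xrightarrow{p}0$.

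Now let $x,y$ be arbitrary and let $i\in\{1,2\}$. A $\rho_i$-geodesic provides a finite sequence from $x$ to $y$ along which $\rho_i$ is additive, and whose consecutive points have $d_0$-distance at most $2n^{-1/2}$. We move along this sequence by jumps of two kinds.

- If the current point is within $\delta$ of a cone point $p$, jump to the successor of the last point of the sequence that is within $\delta$ of $p$.
- Otherwise, jump to the first later point at $d_0$-distance at least $r$.

If the required point does not exist, we jump to $y$.

There are at most $s$ jumps of the first kind. For large $n$, each has $d_0$-length at most $3\delta$. Jumps of the second kind have $d_0$-length at most $2r$. All but the last of them have $\rho_i$-length at least $r/(2A)$. Diameters are bounded on $\mathcal K$, so the number of these jumps is at most a constant $M=M(\mathcal K,\delta)$. The triangle inequality gives
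$$\rho_{3-i}(x,y)\le\rho_i(x,y)+4sA\delta+M\eta_n .$$
This holds for both values of $i$ and all $x,y$. Letting $n\to\infty$ and then $\delta\downarrow0$ completes the proof. ∎

### 4.2. Proof of Theorem 1.1

The sequence $\bar{\mathsf S}_n$ is tight by Proposition 3.5. Lemma 4.1 holds for every deterministic sequence in a compact set, so it holds uniformly on that set. Hence $\sup|\rho_1-\rho_2|\xrightarrow{p}0$ on $\bar{\mathsf S}_n$.

Let each point of $\bar{\mathsf S}_n$ correspond to the dual vertex of its triangle. The distortion of this correspondence tends to zero in probability. All triangles have the same area, so a point with law $\mu_{\bar{\mathsf S}_n}$ corresponds to a uniform vertex. By Proposition 2.1, the GHP distance between the rescaled dual graph and $(\bar{\mathsf S}_n,d_N,\mu_{\bar{\mathsf S}_n})$ tends to zero in probability.

The latter space converges to $(\mathbf S,d_N,\mu_{\mathbf S})$ by Proposition 3.5 and Lemma 2.3. Lemma 3.6 transfers the convergence to $\mathsf P_n$, and (4.2) identifies the norm for the graph metric. ∎

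## 5. The diameter of random fullerenes

We now take $s=12$, all $k_i=5$, and $N=N_{\rm hex}$.

### 5.1. Thurston's lattice

The root lattice $E_8$ has a single conjugacy class of isometries of order $3$ without non-zero fixed vectors. Their centralizers have order $155520=2^73^55$, see [22]. Such an isometry makes $E_8$ an $\mathcal E$-module.

Let $W=E_8\oplus E_8$, with minimal squared norm $2$. Its group $\mathrm U(W)$ of $\mathcal E$-linear isometries has order $2\cdot155520^2$. Set
$$\Lambda=\mathcal E\oplus\mathcal E\oplus W,\qquad Q(t,c,w)=2[c,t]-\|w\|^2 .$$
This Hermitian form has signature $(1,9)$. Let $\Gamma$ be the group of $\mathcal E$-linear isometries of $\Lambda$, and let $V_+=\{Q>0\}\subset\Lambda\otimes\mathbb R$.

**Proposition 5.1** ([24], [12, Secs. 2–3], [13]).

1. *Each $(\Lambda_T,Q)$ is isomorphic to $(\Lambda,Q)$. The resulting map $\mathcal M\to\Gamma\backslash V_+$ is injective modulo relabelling of the cone points, and its image has full measure.*
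2. *The number of oriented fullerenes with $n$ vertices is asymptotic to $\kappa\,\sigma_9(n/2)$, where $\kappa=809/(2^{15}3^{13}5^2)$.*

We first compute $v=\operatorname{Leb}(\Gamma\backslash\{0<Q\le1\})$. A generic set of twelve points has no Möbius symmetry, so relabelling acts faithfully on $\mathcal M$ and $v=\nu(\mathcal M_1)/12!$. By Proposition 3.5 and the proof of Lemma 3.6, the number of oriented fullerenes is asymptotic to $10v\,\mathfrak S(n)n^9$.

Over each $\mathbb Z_p$, the form $Q$ is equivalent to $2\sum_{i=1}^{10}x_iy_i$. Hence $\mathfrak S(n)=2\sigma_{-9}(n/2)/\zeta(10)$. Comparison with Proposition 5.1 gives
$$v=\frac{\kappa\,\zeta(10)}{10\cdot2^{10}}. \tag{5.1}$$

For a primitive null vector $f\in\Lambda$, define the $\mathcal E$-linear form $c_f$ by
$$Q(z+tf)=Q(z)+2[c_f(z),t].$$
For $e=(1,0,0)$, the form $c_e$ is the coordinate $c$.

The group $\Gamma$ is transitive on primitive null vectors (compare [2]). Indeed, $\Lambda$ is even and unimodular, so $f$ has a null partner $f'$ with $c_f(f')=1$. Their span splits off. Its complement is $E_8\oplus E_8$ or $D_{16}^+$, up to sign. The isometries of $D_{16}^+$ are signed permutations, so each one of order $3$ fixes a non-zero vector. The complement is therefore isomorphic to $W$.

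The stabilizer $\Gamma_e$ consists of maps
$$(t,c,w)\mapsto(t+a(w)+bc,\ c,\ Bw+c\lambda),\qquad B\in\mathrm U(W),\ \lambda\in W. \tag{5.2}$$
Such a map preserves $Q$ exactly when $[1,b]=\|\lambda\|^2/2$ and $[c,a(w)]=\langle Bw,c\lambda\rangle$ for all $c,w$. For each pair $(B,\lambda)$, these equations determine an $\mathcal E$-linear form $a:W\to\mathcal E$, and they determine $b\in\mathcal E$ up to adding an integer. Thus the subgroup with $B=1$ reduces $w$ modulo $cW$, and then $t$ modulo $\mathbb Zc$.

### 5.2. Tubes

**Lemma 5.2.** *A surface $S\in\mathcal M_1$ has at most one tall cylinder. If it has none, its $d_N$-diameter is at most $K$. If it has one, with circumference vector $c$, its $d_N$-diameter is within $K$ of $2/N(c)$.*

*Proof.* By Gauss–Bonnet, a simple closed geodesic has six cone points on each side. So the annulus between two disjoint ones contains no cone point. The annulus between the cores of two distinct tall cylinders would contain an end of each, and hence a cone point. This proves uniqueness.

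By Lemma 3.3(3), a connected set outside the tall cylinder is covered by twelve balls of radius $4$. Its diameter is therefore bounded. This settles the case without a tall cylinder. If there is a tall cylinder $Z$, it shows that the diameter of $S$ is within $K$ of the least $N$-length of a crossing of $Z$.

Write $Q(Z)=\frac4{\sqrt3}\operatorname{area}(Z)$. The cylinder is covered by the strip $\{y:0<2[c,y]<Q(Z)\}$. By (4.2),
$$\max_{N(y)\le1}[c,y]=\tfrac12\max_{u\in U}[c,u]=N(c)/4 .$$
The least length of a crossing is thus $2Q(Z)/N(c)$.

The components of $S\setminus\bar Z$ are discs of total perimeter at most $2|c|$. Each contains at most five cone points, because each end of $Z$ contains one. Alexandrov's inequality [8, Sec. 2.2] states that a disc with perimeter $\ell$ and positive curvature $\theta<2\pi$ has area at most $\ell^2/(4\pi-2\theta)$. Taking $\theta\le5\pi/3$ gives $1-Q(Z)\le K|c|^2$, which completes the proof. ∎

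The vector $e_1$ in (3.1) is primitive and null. By transitivity, a surface with a tall cylinder of circumference vector $c$ is represented in $V_+$ by a vector $(t,c,w)$. This vector lies in $\Lambda$ if the surface lies in $\mathcal L_n$. For small $c$ there is a converse.

**Lemma 5.3.** *There is $\epsilon_0>0$ with the following property. Suppose $z=(t,c,w)$ represents $S\in\mathcal M_1$ and $|c|<\epsilon_0$. Then every primitive null vector $f$ with $|c_f(z)|\le1$ lies in $Ue$, and $S$ has a tall cylinder with circumference vector $c$.*

*Proof.* Let $f\notin Ue$ be primitive and null. Then $e$ and $f$ span a plane of signature $(1,1)$, whose orthogonal complement is negative definite. Let $\alpha e+\beta f$ be the projection of $z$ to this plane. Then $c_e(z)=\beta c_e(f)$ and $c_f(z)=\alpha c_f(e)$, where $c_f(e)$ is a non-zero element of $\mathcal E$. Hence
$$1=Q(z)\le Q(\alpha e+\beta f)=2[c_e(z),\alpha]\le\tfrac4{\sqrt3}\,|c|\,|c_f(z)| .$$
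This proves the first claim for $\epsilon_0\le1/4$.

Next, $|c_f(z)|$ is bounded away from zero when $z$ ranges over a compact subset of $\{Q=1\}$ and $f$ over all primitive null vectors. Otherwise, normalizing $f$ and passing to a limit would give a non-zero null vector orthogonal to a positive vector. This is impossible in signature $(1,9)$.

By Lemma 3.3(1), the surfaces without a tall cylinder have representatives in one compact subset of $\{Q=1\}$. The quantity $\inf_f|c_f(z)|$ is $\Gamma$-invariant. So if $\epsilon_0$ is small enough, $S$ has a tall cylinder. Its null vector $f$ satisfies $|c_f(z)|\le1$, and therefore lies in $Ue$. ∎

### 5.3. Proof of Theorem 1.2

For small $\epsilon>0$, let $p(\epsilon)$ be the probability that $\mathbf S$ has a tall cylinder with $N(c)<\epsilon$. By Proposition 5.1 and Lemma 5.3, $v\,p(\epsilon)$ is the volume of
$$(U\times\Gamma_e)\backslash\{(t,c,w): 0<Q\le1,\ N(c)<\epsilon\sqrt Q\}.$$

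We evaluate this volume using (5.2). For fixed $c$, the torus $(W\otimes\mathbb R)/cW$ has volume $|c|^{16}$. For fixed $c$ and $w$, the set of $t\in\mathbb C/\mathbb Zc$ with $Q\in[q,q+dq]$ has volume $dq/2$. With $dc$ normalized so that $\mathcal E$ has covolume one, we obtain
$$v\,p(\epsilon)=\frac1{6\,|\mathrm U(W)|}\int_0^1\frac{dq}2\int_{N(c)<\epsilon\sqrt q}|c|^{16}\,dc .$$

The set $\{N\le2\}$ is the hexagon with vertex set $U$. Splitting it into six triangles gives
$$\int_{N(c)\le2}|c|^{16}\,dc=\frac J3,\qquad J=\int_0^1(1-y+y^2)^8\,dy=\frac{1425}{4862}.$$
Using (5.1), we conclude that
$$p(\epsilon)=\frac{J}{720\cdot155520^2\,v}\Big(\frac\epsilon2\Big)^{18}=\frac{768\,J}{809\,\zeta(10)}\Big(\frac\epsilon2\Big)^{18}=C\Big(\frac\epsilon2\Big)^{18}.$$
By Lemma 5.2, for large $x$ we have
$$p\big(2/(x+K)\big)\le\mathbb P(D>x)\le p\big(2/(x-K)\big).$$
This proves the first statement.

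For the second statement we may assume that $x$ is large. Consider a fullerene with $n$ vertices and diameter more than $x\sqrt n$. By (4.3) and Lemma 5.2, it is represented by a vector $(t,c,w)\in\Lambda$ with $Q=n$ and $0<|c|\le K\sqrt n/x$.

We count the $\Gamma_e$-orbits of such vectors for fixed $c$, with $g=g(c)$. There are $|c|^{16}$ classes of $w$ modulo $cW$. The equation
$$[c,t]=\tfrac12\big(n+\|w\|^2\big)$$
has $g$ solutions modulo $\mathbb Zc$ if $g$ divides the right side, and none otherwise. Since $cW\subset gW$, Lemma 2.5 with $\rho=16$ shows that this divisibility holds for a proportion at most $K/g$ of the classes. So there are at most $K|c|^{16}$ orbits.

Summing over $c$ gives at most $Kn^9x^{-18}$ fullerenes. By Proposition 5.1, the total number of fullerenes is at least $n^9/K$. The bound follows. ∎

*Proof of Corollary 1.3.* The diameter is GHP-continuous and $D>0$, so Theorem 1.1 gives the first claim and $D_n/\sqrt n\xrightarrow{d}D$. The uniform bound in Theorem 1.2 makes $(D_n/\sqrt n)^p$ uniformly integrable for $0<p<18$, so these moments converge. The variable $D$ is unbounded, and hence has positive variance. Therefore
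$$\frac{D_n-\mathbb ED_n}{\sqrt{\operatorname{Var}D_n}}\xrightarrow{d}\frac{D-\mathbb ED}{\sqrt{\operatorname{Var}D}} .$$
This limit is bounded below, so it is not Gaussian. ∎
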